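# A short proof of Chepoi's characterization of meshed $S_3$-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chepoi proved that a meshed graph satisfies the separation axiom $S_3$ if and only if it avoids five small induced subgraphs, and that such a graph is fiber-complemented. We give a short proof from the definitions, valid also for infinite graphs. The main observation is that a pointed maximal clique can be moved across a triangle without losing any vertex of its shadow. This yields the convexity of shadows directly, with no local-to-global theorem. The complement of a shadow is then an intersection of shadows.

## 1. Introduction

Graphs $G=(V,E)$ are simple and connected, but need not be finite or locally finite. We write $u\sim v$ for "adjacent" and $u\simeq v$ for "adjacent or equal". The distance is $d$, the set of common neighbours of $u,v$ is $C(u,v)$, and $I(u,v)$ is the set of vertices on shortest $u$–$v$ paths. A *square* is an induced 4-cycle, listed in cyclic order.

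A set $A$ is *convex* if $I(u,v)\subseteq A$ for all $u,v\in A$. A *halfspace* is a convex set with convex complement. The graph is $S_3$ if, for every convex set $A$ and every vertex $p\notin A$, some halfspace contains $A$ but not $p$.

The graph is *meshed* if it satisfies the following condition.

> **(M)** For every base vertex $o$ and all $u,v$ with $d(u,v)=2$, some $w\in C(u,v)$ satisfies $2d(o,w)\le d(o,u)+d(o,v)$.

A set $A$ is *gated* if every vertex $v$ has a *gate* in $A$, that is, a vertex of $A$ lying in $I(v,u)$ for all $u\in A$. The *fiber* of $a\in A$ is the set of vertices with gate $a$. A graph is *fiber-complemented* [2] if all fibers of all gated sets are gated.

The five forbidden graphs are those of [3, Figure 2]:

- $F_1=K_{2,3}$, with sides $\{x,y\}$ and $\{p,q,r\}$.
- $F_2=W_4^-$ is $F_1$ plus the edge $qr$.
- $F_3$ is $F_1$ plus the edge $xy$.
- $F_4$ has the edges $qx,qy,xy,xs,ys,sp$, and a sixth vertex $t$ adjacent to all of $q,x,y,s,p$.
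- $F_5$ is a path $pqrs$ together with two adjacent vertices $x,y$, each adjacent to all of $p,q,r,s$.

**Theorem** (Chepoi [3, Section 6]). *A meshed graph is $S_3$ if and only if it contains none of $F_1,\dots,F_5$ as an induced subgraph. Every meshed $S_3$-graph is pre-median (it has no induced $F_1$ or $F_2$) and fiber-complemented.*

### Previous work

The only earlier proof I know is the original one. It first characterizes $S_3$-graphs through maximal proximal sets, and so reduces the problem to showing that the shadows of pointed maximal cliques are halfspaces [3, Sections 3–4]. It next proves that connected, locally convex sets in meshed graphs are convex [3, Section 5.3]. It then establishes, in fifteen numbered cases with further subcases [3, Sections 6.1–6.5]:

1. Maurer's positioning condition [5];
2. convexity of intervals;
3. convexity of vertex shadows;
4. convexity of clique shadows;
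5. convexity of their complements.

Later work on vertex shadows in weakly modular graphs [4] and on halfspace separation [6] also proceeds through local convexity. It addresses different statements.

### What is new

The theorem is Chepoi's, and the contribution here is the proof. From [3] I keep the clique shadows, the elementary reduction to them, and the idea of using the positioning condition. Everything used is proved below. There are three new ingredients.

- A *twin property* is proved in one induction with the positioning condition (Lemma 2).
- A pointed clique can be moved while its *whole* shadow is retained (Lemma 3). A two-case descent then proves convexity (Proposition 4). In [3], cliques are also exchanged in some cases, but only a violating triple of vertices is tracked.
- The complement of a shadow is an intersection of shadows (Proposition 5). This replaces step 5 by two short paragraphs.

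Proximal sets, the local-to-global theorem, and steps 2 and 3 are not needed. The argument also gives slightly more: steps 1 and 4 hold without excluding $F_5$.

## 2. Two lemmas on levels

Given a base vertex $o$, call $h(v)=d(o,v)$ the *level* of $v$. Both lemmas hold for every base. The first is the well-known triangle condition (see [1]).

**Lemma 1 (TC).** *In a meshed graph, adjacent vertices $x,y$ of the same level $k$ have a common neighbour of level $k-1$.*

*Proof.* We use induction on $k$. For $k=1$, take $o$. For $k\ge2$, let $x'$ be a neighbour of $x$ of level $k-1$. We may assume $x'\nsim y$. Then (M) gives $y'\in C(x',y)$ of level $k-1$, and induction gives $p\in C(x',y')$ of level $k-2$. Thus $d(p,x)=d(p,y)=2$.

Now (M) with base $x$ gives $t\in C(p,y)$ with $2d(x,t)\le3$. Since $t$ is adjacent to $p$ and $y$, we have $h(t)=k-1$. Hence $t\ne x$, and so $t\sim x$. ∎

**From here to the end of Section 3, $G$ is meshed and has no induced $F_1,F_2,F_3,F_4$.** The absence of $F_1,F_2$ gives the first rule below, and the absence of $F_3$ gives the second.

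> **(R1)** If $d(x,y)=2$, each vertex of $C(x,y)$ is nonadjacent to at most one other vertex of $C(x,y)$.
>
> **(R2)** If $x\sim y$, then $C(x,y)$ does not contain three pairwise nonadjacent vertices.

**Lemma 2.**

**(P)** (Positioning.) *Every square $aba'b'$ satisfies $h(a)+h(a')=h(b)+h(b')$.*

**(T)** (Twins.) *Let $x\sim y$ both have level $k$, and let $s,t\in C(x,y)$ have level $k-1$. If $q\in C(x,y)$ and $q\simeq t$, then $q\simeq s$.*

*Proof.* We first show that

$$\text{no square } aba'b' \text{ has } h(b)=h(b')=m,\quad h(a)=m-1,\quad h(a')\le m. \tag{1}$$

Otherwise (M) gives $w\in C(a,a')$ with $h(w)\le m-1$. By (R1), $w$ is adjacent to $b$ and $b'$, so $h(w)=m-1$. By (TC), $C(a,w)$ contains a vertex of level $m-2$. This vertex, $b$ and $b'$ violate (R2).

Let $P_k$ be (P) for squares whose highest level is $k$, and let $T_k$ be (T) for the given $k$. Both are vacuous for $k=0$. We prove $T_{k-1}\Rightarrow P_k\Rightarrow T_k$.

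*$T_{k-1}$ implies $P_k$.* A square meeting three levels has levels $k-2,k-1,k,k-1$ in cyclic order, and so satisfies (P). So does a square within one level, or a square with an edge in each of two levels. By (1), it remains only to exclude
$$h(a)=h(b)=h(a')=k-1,\qquad h(b')=k.$$

By (TC), take $t\in C(a,b)$ of level $k-2$. Then $t\nsim a'$, since otherwise $b'$ has the two non-neighbours $b,t$ in $C(a,a')$. So $d(t,a')=d(t,b')=2$, and (TC) with base $t$ gives a vertex $w$ adjacent to $t,a',b'$. We have $h(w)=k-1$ and $w\neq b$. Moreover $w\sim b$, since otherwise the square $tba'w$ violates (1).

By (TC), take $s\in C(a',w)$ of level $k-2$. Rule (R2), applied to $s,b,b'\in C(a',w)$, gives $s\sim b$. Now $s,t\in C(b,w)$ have level $k-2$, and $a'\in C(b,w)$ is adjacent to $s$ but not to $t$. This contradicts $T_{k-1}$.

*$P_k$ implies $T_k$.* We may assume $s\ne t$. Suppose first that $s\sim t$, and that $q\simeq t$ but $q\not\simeq s$. Then $q\sim t$. By (TC), take $p\in C(s,t)$ of level $k-2$. If $p\sim q$, then $p$ has the two non-neighbours $x,y$ in $C(q,s)$, contrary to (R1). If $p\nsim q$, then $t,q,x,y,s,p$ induce $F_4$. So $T_k$ holds for adjacent $s,t$.

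Suppose now that $s\nsim t$. By (M), take $r\in C(s,t)$ with $h(r)\le k-1$. By (R1), $r$ is adjacent to $x$ or $y$, so $h(r)=k-1$. It is then adjacent to both, since otherwise $sxtr$ or $sytr$ is a square violating $P_k$. Thus $r,s$ are adjacent vertices of level $k-1$ in $C(x,y)$, and $t\in C(x,y)$ satisfies $t\sim r$ but $t\not\simeq s$. This contradicts the previous paragraph. ∎

## 3. Shadows are halfspaces

A *pointed clique* is a pair $(x,Q)$, where $Q$ is a maximal clique and $x\in Q$. Every clique extends to a maximal one, by Zorn's lemma if $G$ is infinite. The *shadow* of $(x,Q)$ is
$$H(x,Q)=\{v\in V:\ d(v,q)<d(v,x)\text{ for some }q\in Q\}.$$

Every $v\in H(x,Q)$ has the following two properties:

$$d(v,y)\le d(v,x)\quad\text{for all } y\in Q; \tag{2}$$

$$\text{if } y\in Q\setminus\{x\},\ s\in C(x,y) \text{ and } d(v,s)<d(v,y), \text{ then } s\in Q. \tag{3}$$

To see this, take $v$ as base, put $k=h(x)$, and choose $t\in Q$ of level $k-1$. Every vertex of $Q$ is adjacent or equal to $t$, which gives (2). In (3) we have $h(x)\le h(s)+1\le h(y)\le h(x)$, so $h(y)=k$ and $h(s)=k-1$. By (T), $Q\cup\{s\}$ is a clique, and maximality gives $s\in Q$.

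**Lemma 3 (moving across a triangle).** *Let $(x,Q)$ be a pointed clique, let $y\in Q\setminus\{x\}$, and let $s\in C(x,y)\setminus Q$. Then there is a pointed clique $(s,Q')$ with $y\in Q'$ and $H(x,Q)\subseteq H(s,Q')$.*

*Proof.* Put
$$A=C(s,y)\cap (Q\setminus\{x\}),\qquad B=\{t\in C(s,y): d(t,x)=2\}.$$
The set $A$ is a clique. So is $B$, by (R2), since $x\in C(s,y)$.

Let $t\in B$ and $u\in A$. Then $t\in H(x,Q)$, because $t\sim y$. If $t\nsim u$, then $s\in C(x,u)$ is closer to $t$ than $u$ is, and (3) gives $s\in Q$, which is false. Hence $\{s,y\}\cup A\cup B$ is a clique. Extend it to a maximal clique $Q'$.

Let $v\in H(x,Q)$. Since $s\notin Q$, (3) gives $d(v,y)\le d(v,s)$. If the inequality is strict, then $v\in H(s,Q')$. Otherwise (TC) gives $t\in C(s,y)$ with $d(v,t)<d(v,s)=d(v,y)$. By (2), $t\ne x$. If $t\nsim x$, then $t\in B$. If $t\sim x$, then $t\in A$ by (3). In both cases $t\in Q'$, so $v\in H(s,Q')$. ∎

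**Proposition 4.** *Every shadow $H$ is convex.*

*Proof.* It suffices to show that, for every edge $az$ with $a\in H$ and $z\notin H$,
$$d(v,a)\le d(v,z)\quad\text{for all } v\in H. \tag{4}$$
Indeed, a shortest path ending at $v\in H$ can then never step out of $H$.

Put $f(w)=d(z,w)+d(a,w)$. Among the pointed cliques whose shadow contains $H$ but not $z$, choose $(x,Q)$ with $f(x)$ minimum. If $x=z$, then $a$ is a neighbour of $x$ in $H(x,Q)$. So $a\in Q$, and (2) gives (4).

Suppose therefore that $k=d(z,x)\ge1$. We derive a contradiction.

Put $K=Q\setminus\{x\}$. Since $z\notin H(x,Q)$, every vertex of $K$ is at distance $k$ or $k+1$ from $z$. Since $a\in H(x,Q)$, some $u\in K$ satisfies
$$d(a,x)=d(a,u)+1\ge d(z,u)\ge k. \tag{5}$$

We also have:
$$\text{if } y\in K,\ s\in C(x,y)\setminus Q \text{ and } d(z,s)<d(z,y), \text{ then } f(s)\ge f(x). \tag{6}$$
This follows from minimality, since the shadow $H(s,Q')$ of Lemma 3 contains $H$ and, by (2), misses $z$.

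*Case 1: some $y\in K$ has $d(z,y)=k$.* By (TC), take $s\in C(x,y)$ with $d(z,s)=k-1$. Then $s\notin Q$ and $f(s)\le 2k-1$, while $f(x)\ge2k$ by (5). This contradicts (6).

*Case 2: every $q\in K$ has $d(z,q)=k+1$.* By (5), $d(a,x)=k+1$, so $f(x)=2k+1$. Let $s$ be a neighbour of $x$ with $d(z,s)=k-1$. Then $d(a,s)\le k$.

For each $q\in K$ we have $d(q,s)=2$, and $d(a,q)\le k+1$ by (2). So (M) with base $a$ gives $q'\in C(q,s)$ with $d(a,q')\le k$. In particular $q'\ne x$. Being adjacent to $q$ and $s$, the vertex $q'$ has $d(z,q')=k$. Thus $q'\notin Q$ and $f(q')\le 2k<f(x)$, so (6) forces $q'\nsim x$.

Hence $xqq's$ is a square, and (P) gives
$$d(v,q')-d(v,s)=d(v,q)-d(v,x)\qquad\text{for all } v\in V,\ q\in K. \tag{7}$$
For $p,q\in K$, take $v=p'$ in (7). Since $d(p',q)\le2=d(p',x)$, we get $d(p',q')\le d(p',s)=1$. So $s$ and the vertices $q'$ lie in a common maximal clique $Q'$.

By (7), $H(x,Q)\subseteq H(s,Q')$. By (2), $z\notin H(s,Q')$, because $d(z,u')>d(z,s)$. As $f(s)<f(x)$, this contradicts the choice of $(x,Q)$. ∎

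**Proposition 5.** *If $G$ also has no induced $F_5$, then the complement of every shadow is an intersection of shadows. Hence every shadow is a halfspace.*

*Proof.* Let $z\in H(x,Q)$, and choose $y\in Q$ with $d(z,y)<d(z,x)$. We claim that $C(x,y)\setminus Q$ is a clique. Suppose it contains distinct nonadjacent vertices $s,t$. By maximality of $Q$, there are $s^*,t^*\in Q\setminus\{x,y\}$ with $s^*\nsim s$ and $t^*\nsim t$. By (R2), $s^*\sim t$ and $t^*\sim s$. So $s\,t^*s^*t$ is an induced path, which together with $x,y$ induces $F_5$. This proves the claim.

Extend $\{x,y\}\cup(C(x,y)\setminus Q)$ to a maximal clique $Q'$. By (2), $z\notin H(y,Q')$. Now let $v\notin H(x,Q)$, so that $d(v,x)\le d(v,y)$. If the inequality is strict, then $v\in H(y,Q')$. Otherwise (TC) gives $t\in C(x,y)$ closer to $v$ than $x$ and $y$ are. As $v\notin H(x,Q)$, we have $t\notin Q$. So $t\in Q'$, and again $v\in H(y,Q')$.

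Thus each $z\in H(x,Q)$ is missed by a shadow containing $V\setminus H(x,Q)$. The last assertion follows from Proposition 4. ∎

## 4. Proof of the theorem

### Sufficiency

Let $G$ be meshed with no induced $F_1,\dots,F_5$. Let $A$ be convex and $p\notin A$. We may assume $A\neq\varnothing$. Choose $y\in A$ closest to $p$, and a neighbour $x$ of $y$ closer to $p$. Then $x\notin A$, so by convexity the neighbours of $x$ in $A$ form a clique. Let $Q$ be a maximal clique containing them and $x$. By (2), $p\notin H(x,Q)$.

Let $v\in A$. Since $x\notin I(v,y)$, we have $d(v,y)\le d(v,x)$. If the inequality is strict, then $v\in H(x,Q)$. Otherwise (TC) gives $t\in C(x,y)$ closer to $v$ than $x$ and $y$ are. Then $t\in I(v,y)\subseteq A$, so $t\in Q$, and again $v\in H(x,Q)$.

So $H(x,Q)$ contains $A$ but not $p$. By Proposition 5, it is a halfspace.

### Necessity

Suppose an $S_3$-graph contains an induced $F_i$, labelled as in Section 1. Cliques are convex, so a halfspace separates any clique from any vertex outside it. If two nonadjacent vertices lie on the same side of a halfspace, then so do all their common neighbours.

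- **$F_1$ and $F_2$.** Separate $q$ from $r$. By symmetry, assume $p$ is on the side of $q$. Then so are $x$ and $y$, and hence $r$, a contradiction.
- **$F_3$.** Separate $x$ from $y$. Two of $p,q,r$ lie on one side, which then contains both $x$ and $y$, a contradiction.
- **$F_4$.** Separate $x$ from $\{q,y,t\}$. Since $x\in I(q,s)$, the vertex $s$ is on the side of $x$. Now $p$ can lie on neither side, because $t\in I(p,x)$ and $s\in I(p,y)$.
- **$F_5$.** Separate $x$ from $\{y,q,r\}$. Since $x\in I(p,r)\cap I(q,s)$, both $p$ and $s$ are on the side of $x$. But $y\in I(p,s)$, a contradiction.

In particular, meshed $S_3$-graphs are pre-median.

### Fibers are gated

Let $G$ be a meshed $S_3$-graph, let $A$ be gated, and let $\Phi$ be the fiber of $a\in A$. As in [3, Section 5], we show that $\Phi$ is connected and closed under common neighbours, and deduce that it is gated.

*$\Phi$ is connected.* Let $v\in\Phi$ and $w\in I(v,a)$. For every $b\in A$, there is a shortest $v$–$b$ path passing through $w$ and then $a$. So $a\in I(w,b)$, and $w\in\Phi$.

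*If $x,y\in\Phi$ are distinct, then $C(x,y)\subseteq\Phi$.* Suppose $t\in C(x,y)$ has gate $b\ne a$. Then
$$d(x,a)+d(a,b)=d(x,b)\le 1+d(t,b),$$
$$d(t,b)+d(a,b)=d(t,a)\le1+d(x,a).$$
Since $d(a,b)\ge1$, adding these shows that both are equalities. Thus $a,t\in I(x,b)$ and $x\in I(a,t)$. The same holds with $y$ in place of $x$. So a convex set containing $b$ and one of $x,y$ contains the other. No halfspace then separates $x$ from $y$, contrary to $S_3$.

*$\Phi$ is gated.* We use the convexity of distance functions along suitable paths, an idea from [1]. Take any base vertex $o$, and let $c\in\Phi$ have minimum level. Let $u\in\Phi\setminus\{c\}$. Among the shortest $c$–$u$ paths of the subgraph induced by $\Phi$, choose $c=u_0,\dots,u_m=u$ with $\sum_i h(u_i)$ minimum.

For $0<i<m$ we have $d(u_{i-1},u_{i+1})=2$ and $C(u_{i-1},u_{i+1})\subseteq\Phi$. So (M) and minimality give
$$2h(u_i)\le h(u_{i-1})+h(u_{i+1}).$$
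The increments $h(u_{i+1})-h(u_i)$ are therefore nondecreasing.

The first increment is nonnegative by the choice of $c$. It is not zero, since (TC) would then give a vertex of $C(u_0,u_1)\subseteq\Phi$ of lower level than $c$. So all increments equal $1$, and
$$d(o,u)=d(o,c)+m\ge d(o,c)+d(c,u).$$
Hence $c$ is the gate of $o$ in $\Phi$. This completes the proof of the theorem. ∎
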